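\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\aq}{/\!\!/}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\SLm}[1]{\mathrm{SL}(#1,\C)}
\newcommand{\GLm}[1]{\mathrm{GL}(#1,\C)}

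\begin{document}

\title[Moduli of surface group representations in low degrees]{The topology of moduli spaces of surface group representations in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. We show that, up to homotopy, the $G$-character variety of a closed surface of genus $g\geq 2$ is obtained from the $K$-character space by attaching cells of dimension at least $2g$. For $\SLm{n}$ the cells have dimension at least $2g+2$. This range is nearly optimal in every rank: for $g\geq n+10$ there is relative rational homology in some degree at most $2g+2n+2$. For $n\geq 3$ and large $g$, that homology comes from the singularities of the quotient and has no equivariant counterpart.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and $K$ a maximal compact subgroup. A finitely generated group $\Gamma$ has a $G$-character variety $\X_\Gamma(G)=\hm(\Gamma,G)\aq G$, which contains the $K$-character space $\X_\Gamma(K)=\hm(\Gamma,K)/K$. Both are singular in general. Let $\Gamma_g$ denote the fundamental group of a closed orientable surface of genus $g\geq 2$.

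Florentino and Lawton \cite{FL} proved that $\X_\Gamma(G)$ deformation retracts onto $\X_\Gamma(K)$ when $\Gamma$ is free. They noted that this fails for $\Gamma_g$, and asked in which degrees the homotopy groups of the two spaces agree for groups that are not free. It is now known that the retraction fails for $\Gamma_g$ and every non-abelian $G$ \cite{BF,FGN}; see \cite{FL2} for an overview. Our main theorem says that it survives in a range of degrees which grows with the genus.

\begin{thm}\label{main}
For every $G$ the pair $(\X_{\Gamma_g}(G),\X_{\Gamma_g}(K))$ is $(2g-1)$-connected. In particular, the inclusion induces isomorphisms on homotopy and integral homology groups in degrees at most $2g-2$. For $G=\SLm{n}$ or $\GLm{n}$ the pair is $(2g+1)$-connected.
\end{thm}

The two bounds are attained by $\mathrm{PGL}(2,\C)$ and $\SLm{2}$, respectively. One might expect a much longer range for larger groups, since the unstable bundles of rank $n$ have codimension about $(n-1)g$. Our second theorem shows that the range remains $2g$ up to a constant depending on $n$.

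\begin{thm}\label{sharp}
Let $G=\SLm{n}$ or $\GLm{n}$, with $n\geq 2$ and $g\geq n+10$. Then
$$H_k(\X_{\Gamma_g}(G),\X_{\Gamma_g}(K);\Q)\neq 0$$
for some $k$ with $2g+2\leq k\leq 2g+2n+2$.
\end{thm}

Theorem \ref{main} follows from a criterion valid for the fundamental group of any smooth projective variety (Theorem \ref{criterion}). The criterion also applies to cocompact Fuchsian groups.

The closest earlier results are as follows. For smooth twisted character varieties, comparisons of this kind come from Hitchin's Morse theory \cite{Hi}, and Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} used it to compute homotopy groups. The cohomology of the singular $\SLm{2}$-character variety was found by Daskalopoulos, Wentworth and Wilkin \cite{DWW}. Fundamental groups for general $G$ were studied by Biswas, Lawton and Ramras \cite{BLR}. We know of no earlier comparison, in a range growing with $g$, for the singular spaces of higher rank.

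Our answer to the question in \cite{FL} is partial. For $n\geq 3$ we locate the first relative class only within the interval of Theorem \ref{sharp}. We prove no corresponding upper bound for general $G$, and we do not characterize the groups for which the full retraction exists.

Section 2 collects what we need about Higgs bundles. Section 3 contains a general position statement for $\C^*$-actions on singular varieties. In Section 4 we find enough smooth repelling directions at every non-unitary fixed point, which proves Theorem \ref{main}. In Section 5 we compare the mixed Hodge numbers of moduli spaces with those of moduli stacks and prove Theorem \ref{sharp}. Section 6 treats Fuchsian groups.

\section{Preliminaries}

Varieties may be reducible and carry the Euclidean topology. Cohomology has rational coefficients. The cohomology of a quotient stack is equivariant cohomology, with the mixed Hodge structure of \cite{De}.

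\subsection{Good quotients}\label{KN}
Let $R\to M$ be a good quotient by $G$, and let $\pi:[R/G]\to M$ be the induced map. Locally over $M$, the space $R$ retracts $K$-equivariantly, along the fibers, onto a Kempf-Ness set. This set is proper over $M$ and its fibers are $K$-orbits \cite{Ne,Sch}. Hence the stalk of $R\pi_*\Q$ at $x$ is $H^*(BH)$, where $H$ is the stabilizer of a point in the closed orbit over $x$. In particular, forming $R\pi_*\Q$ commutes with restriction to closed subvarieties of $M$.

\subsection{Higgs bundles}
Let $Y$ be a connected smooth projective variety and $\Gamma=\pi_1(Y)$. Fix a faithful representation $V$ of $G$. We consider $G$-Higgs bundles $(E,\phi)$ on $Y$ with vanishing rational Chern classes whose associated Higgs vector bundle $(E(V),\phi)$ is semistable. Let $\HH^i$ be the hypercohomology of the deformation complex $(\ad E\otimes\Omega^\bullet_Y,[\phi,\ ])$. We use three results of Simpson \cite{Si1}, \cite[\S\S 9--10]{Si2}.

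\begin{enumerate}
\item[(S1)] Such Higgs bundles, framed at a point, form a $G$-scheme $R$ with a good quotient $\M$. The closed orbits are the polystable Higgs bundles. There is a homeomorphism $\M\cong\X_\Gamma(G)$, which carries the image $\N$ of $\{\phi=0\}$ onto $\X_\Gamma(K)$.
\item[(S2)] The group $\C^*$ acts on $\M$ by $t\cdot(E,\phi)=(E,t\phi)$. The Hitchin map is proper, and $\lim_{t\to 0}t\cdot y$ exists for every $y\in\M$.
\item[(S3)] Let $x=(E,\phi)$ be polystable. Its automorphism group $H$ is reductive. The formal completion of $\M$ at $x$ is isomorphic to that of $\mathcal{Q}\aq H$ at $0$, where $\mathcal{Q}=\{v\in\HH^1\ |\ [v,v]=0\}$. The isomorphism is induced by an $H$-equivariant formal family over $\mathcal{Q}$ whose Kodaira-Spencer map is the identity.
\end{enumerate}

The Higgs bundles for which $E(V)$ is not semistable as a vector bundle form a closed invariant subset of $R$. Its image $B\subset\M$ is closed and $\C^*$-invariant.

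\begin{lem}\label{retract}
$\N$ is a strong deformation retract of $\M\setminus B$.
\end{lem}

\begin{proof}
Suppose $(E,\phi)$ maps to $\N$. Then its orbit closure contains a point with zero Higgs field. Semistability is an open condition, so $E(V)$ is semistable. Thus $\N\cap B=\emptyset$.

Let $R^0$ be the preimage of $\M\setminus B$. For $(E,\phi)\in R^0$, the Higgs bundle $(E,t\phi)$ is semistable for all $t\in\C$. This defines a $G$-invariant morphism $\C\times R^0\to\M$, which descends to $\C\times(\M\setminus B)$. Its values avoid $B$: for $t\neq 0$ because $B$ is invariant, and for $t=0$ because they lie in $\N$. Restricting to $0\leq t\leq 1$ gives the retraction.
\end{proof}

\subsection{Weights at a fixed point}\label{weights}
For a point $x$ of a variety $M$, let $\Theta_x\subset T_xM$ be the space of values at $x$ of germs of holomorphic vector fields. Formal vector fields give the same values, because the sheaf of derivations is coherent. If $x$ is fixed by a $\C^*$-action, then $\Theta_x$ is a subrepresentation of $T_xM$. We write a superscript minus for the sum of the negative weight spaces of a representation of $\C^*$.

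Now let $x=(E,\phi)\in\M$ be polystable and fixed by $\C^*$. The group
$$\widehat H=\{(a,t)\in \mathrm{Aut}(E)\times\C^*\ |\ \Ad(a)\phi=t\phi\}$$
is an extension of $\C^*$ by $H$. It acts on the deformation complex, by $t^{-i}\Ad(a)$ in degree $i$. Hence $\widehat H/H=\C^*$ acts on $(\HH^1)^H$. We give $(\HH^1)^H$ the \emph{inverse} of this action. The natural map $(\HH^1)^H\to T_x\M$ is then equivariant. Indeed, $t$ sends a deformation of $(E,\phi)$ to a deformation of $(E,t\phi)$, and $a^{-1}$ identifies $(E,t\phi)$ with $(E,\phi)$.

Define the subrepresentation
$$\Rad(x)=\{v\in(\HH^1)^H\ |\ [v,w]=0\text{ for all }w\in\HH^1\}.$$

\begin{lem}\label{radical}
$\dim\Theta_x^-\geq\dim\Rad(x)^-$.
\end{lem}

\begin{proof}
Translation by $v\in\Rad(x)$ preserves $\mathcal{Q}$ and commutes with $H$. It therefore generates a vector field on $\mathcal{Q}\aq H$. By (S3) we obtain a formal vector field on $\M$, whose value at $x$ is the image of $v$. This value is nonzero if $v\neq 0$, since some $H$-invariant linear form on $\HH^1$ is nonzero on $v$. Derivations preserve nilradicals in characteristic zero, so the same holds on the reduced space. Thus $\Rad(x)$ embeds equivariantly in $\Theta_x$.
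\end{proof}

\section{General Position for $\C^*$-Actions}

In stratified Morse theory, the tangential index of a critical point bounds from below the dimensions of the cells attached there \cite{GM}. The next proposition is a version of this principle for $\C^*$-actions. Its proof needs no stratification.

\begin{prop}\label{position}
Let $\C^*$ act on a complex variety $M$, and let $B\subset M$ be a closed invariant subset. Suppose that $\lim_{t\to0}t\cdot y$ exists for every $y\in B$, and that $\dim\Theta_x^-\geq c\geq 1$ for every fixed point $x\in B$. Then $(M,M\setminus B)$ is $(2c-1)$-connected.
\end{prop}

Call a compact set $Z\subset M$ \emph{thin} if there are an open set $U\supset Z$ and a homeomorphism $U\cong \mathbb{D}\times A$ carrying $Z$ into $\{0\}\times A$. Here $\mathbb{D}$ is an open ball about $0$ in $\C^c$, and $A$ is any space.

\begin{lem}\label{thin}
Under the hypotheses of Proposition \ref{position}, $B$ is contained in a countable union of thin sets.
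\end{lem}

\begin{proof}
Let $x\in B$ be fixed. Choose vector fields $\xi_1,\dots,\xi_c$ near $x$ whose values at $x$ are independent weight vectors, of weights $-k_1,\dots,-k_c<0$. Choose holomorphic functions $f_1,\dots,f_c$ vanishing at $x$, such that the $df_i$ are weight covectors at $x$ and $df_i(\xi_j)=\delta_{ij}$ there. Averaging over the circle, we may assume that
$$f_i(t\cdot y)=t^{-k_i}f_i(y)\qquad\text{for }|t|=1$$
on a circle-invariant neighborhood of $x$. Let $A$ be the common zero set of the $f_i$. The map
$$(z,y)\mapsto \exp(z_1\xi_1)\cdots\exp(z_c\xi_c)\,y$$
identifies a neighborhood of $(0,x)$ in $\C^c\times A$ with a neighborhood $U$ of $x$ in $M$. To see this, embed the germ of $M$ in affine space and extend the $f_i$ and $\xi_i$. The extended flows preserve $M$, and the inverse function theorem applies in the ambient space.

Let $W$ be an open neighborhood of $x$ with compact closure in $U$. Then $A\cap\overline W$ is thin. Suppose that $t\cdot y\in W$ for all $0<|t|\leq 1$. The function $t^{k_i}f_i(t\cdot y)$ is holomorphic in $t$ and constant on the unit circle, so it is constant. It tends to $0$ as $t\to 0$. Hence $y\in A$.

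It follows that if the limit of a point $y$ lies in $W$, then $2^{-j}\cdot y\in A\cap\overline W$ for large $j$. The limit of each point of $B$ is a fixed point in $B$, and countably many sets $W$ cover these fixed points. The corresponding thin sets $2^j\cdot(A\cap\overline W)$ cover $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{position}]
Let $k<2c$ and let $Z$ be thin. We claim that the maps $D^k\to M$ avoiding $Z$ are dense in the space of all continuous maps. They clearly form an open set.

Given $\psi:D^k\to M$, let $Z'$ be a compact neighborhood of $Z$ in $U\cong\mathbb{D}\times A$. Write $\psi=(\psi_1,\psi_2)$ on $\psi^{-1}(U)$. Choose a cutoff function $\beta$ which is supported in $\psi^{-1}(U)$ and equals $1$ on $\psi^{-1}(Z')$. Since $k<2c$, Sard's theorem gives an arbitrarily close approximation $\psi_1'$ to $\psi_1$, on the support of $\beta$, which avoids $0$. Replace $\psi_1$ by $\psi_1+\beta(\psi_1'-\psi_1)$. Points of $\psi^{-1}(Z')$ now avoid $\{0\}\times A$. The images of all other points were at a definite distance from $Z$, so they still avoid it. This proves the claim.

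The space of maps $D^k\to M$ is completely metrizable. By Lemma \ref{thin} and Baire's theorem, the maps avoiding $B$ are dense in it. Since $M$ is triangulable, close maps are joined by small homotopies. Since $B$ is closed, every map $(D^k,\partial D^k)\to(M,M\setminus B)$ is therefore homotopic, as a map of pairs, to a map into $M\setminus B$.
\end{proof}

\section{Connectivity of the Pair of Character Spaces}

\begin{thm}\label{criterion}
Let $\Gamma$ be the fundamental group of a smooth projective variety $Y$. Suppose that $\dim\Rad(x)^-\geq c\geq 1$ for every $\C^*$-fixed polystable $G$-Higgs bundle $x=(E,\phi)$ on $Y$ with $\phi\neq 0$. Then $(\X_\Gamma(G),\X_\Gamma(K))$ is $(2c-1)$-connected.
\end{thm}

\begin{proof}
The fixed points in $B$ have nonzero Higgs field, because $B\cap\N=\emptyset$. By (S2) and Lemma \ref{radical}, Proposition \ref{position} applies to $\M$ and $B$. Now use Lemma \ref{retract} and (S1).
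\end{proof}

From now until Section 6, $Y=C$ is a curve of genus $g\geq 2$, with canonical bundle $\Omega$. Let $x=(E,\phi)$ be polystable and fixed, with $\phi\neq 0$.

\begin{lem}\label{allradical}
$\Rad(x)=(\HH^1)^H$.
\end{lem}

\begin{proof}
An invariant nondegenerate form on the Lie algebra of $G$ and Serre duality identify $\HH^2$ with the dual of $\HH^0=\mathrm{Lie}(H)$. They also give a pairing $\omega$ on $\HH^1$. For $\xi\in\mathrm{Lie}(H)$ we have $\langle[v,w],\xi\rangle=\pm\omega([\xi,v],w)$. This vanishes when $v$ is $H$-invariant.
\end{proof}

\begin{prop}\label{index}
$\dim\Rad(x)^-\geq g$. If $G=\SLm{n}$ or $\GLm{n}$, then $\dim\Rad(x)^-\geq g+1$.
\end{prop}

\begin{proof}
Let $\fz=(\ad E)^H$. It is a direct summand of the polystable Higgs vector bundle $(\ad E,[\phi,\ ])$, so it is polystable of degree zero. The space $(\HH^1)^H$ is the first hypercohomology of $\fz\to\fz\otimes\Omega$.

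The group $\widehat H/H=\C^*$ acts on $\fz$ through $\Ad$. This gives a grading $\fz=\bigoplus\fz_k$ with $\phi\in H^0(\fz_1\otimes\Omega)$. The complex is the direct sum of the complexes $\fz_k\to\fz_{k+1}\otimes\Omega$. By Section \ref{weights}, the $k$-th of these contributes the part of $(\HH^1)^H$ of weight $-k$.

Write $\fz=\mathfrak{u}\oplus\fw$, where $\mathfrak u$ is the sum of the stable summands with zero Higgs field and $\fw$ is the sum of the others. This decomposition is canonical, and so it is compatible with the grading. Because $H$ is reductive, $\mathrm{Lie}(\widehat H)$ contains an $H$-invariant element $(\gamma,1)$. Then $\gamma\in H^0(\fz)$ and $[\gamma,\phi]=\phi$. Thus $\phi$ lies in the image of the Higgs field of $\fz$, which is contained in $\fw\otimes\Omega$. Hence $\fw_1\neq0$.

Let $m\geq 1$ be maximal with $\fw_m\neq 0$. The Higgs field vanishes on $\fw_m$, so $\deg\fw_m\leq 0$ by semistability. If the degree were zero, polystability would make $\fw_m$ a sum of stable summands with zero Higgs field, contrary to the definition of $\fw$. So $\deg\fw_m\leq-1$. The complex $\fw_m\to 0$ is a direct summand of the deformation complex, and it contributes $H^1(C,\fw_m)$ in weight $-m$. Riemann-Roch gives
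$$h^1(C,\fw_m)\geq (g-1)\,\mathrm{rk}\,\fw_m-\deg\fw_m\geq g.$$

For the two linear groups, regard $E$ as a vector bundle and choose a stable summand $E'$ with nonzero Higgs field. The connected group $\C^*$ fixes the isomorphism class of each stable summand. Thus $E'=E^0\oplus\cdots\oplus E^p$, where $\phi(E^i)\subset E^{i+1}\otimes\Omega$, the bundles $E^0$ and $E^p$ are nonzero, and $p\geq1$.

The traceless endomorphisms of $E'$, acting diagonally on all copies of $E'$ in $E$, form a direct summand of $\fz$. Its top graded piece is $\mathcal{H}om(E^0,E^p)$, in degree $p$. Stability gives $\deg E^0\geq 1$ and $\deg E^p\leq-1$. So this piece has degree at most $-2$, and its $H^1$ has dimension at least $g+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{criterion} with $c=g$, or with $c=g+1$ for the linear groups.
\end{proof}

\section{The First Difference for $\GLm{n}$}

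Let $\fM_m$ and $\fN_m$ be the stacks of semistable Higgs bundles and semistable vector bundles on $C$ of rank $m$ and degree zero. Let $\M_m$ and $\N_m$ be their moduli spaces. The Hodge polynomial of a graded mixed Hodge structure $V$ is $\sum(-1)^kh^{p,q}(V^k)s^pt^q$.

Twisting by characters gives
$$\X_{\Gamma_g}(\GLm{n})=\big(\X_{\Gamma_g}(\SLm{n})\times(\C^*)^{2g}\big)/(\mathbb{Z}/n)^{2g},$$
and similarly for the compact groups. The finite group acts trivially on the cohomology of the torus. Therefore a relative class for $\GLm{n}$ yields a relative class for $\SLm{n}$ of the same or lower degree. It suffices to treat $\GLm{n}$.

\subsection{Rank 2}\label{ranktwo}
We recall Hitchin's computation \cite{Hi}. A strictly semistable Higgs bundle of rank $2$ and degree zero is an extension of line bundles of degree zero, so its underlying bundle is semistable. Hence $B$ lies in the stable locus of $\M_2$, which is smooth.

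The set $B$ is stratified by the degree $d$ of the destabilizing line subbundle, where $1\leq d\leq g-1$. The $d$-th stratum has codimension $g-1+2d$. It is an affine space bundle over $\mathrm{Jac}(C)\times\Sym^{2g-2-2d}C$. By the Gysin sequences and Lemma \ref{retract}, $H^*(\M_2,\N_2)$ is pure. Its Hodge polynomial is $(st)^{g+1}$ times a polynomial with constant term $1$.

In particular $H^{2g+2}(\M_2,\N_2)\neq 0$. This proves Theorem \ref{sharp} for $n=2$, and for all $g\geq 2$.

\begin{rem}
For rank $2$ and odd degree the strata have codimension $g-2+2d$, with $d\geq 1$. The Thom class of the first stratum descends to the non-identity component of the $\mathrm{PGL}(2,\C)$-character variety. It is a nonzero relative class of degree $2g$. So neither bound in Theorem \ref{main} can be improved uniformly in $G$.
\end{rem}

\subsection{The cohomology of the stacks}
For the rest of this section, fix $n\geq 3$ and $g\geq n+10$, and put
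$$D=4g-16,\qquad w=2g+n+2.$$
Then $w+n-1\leq D-2$. Let $J_m=H^*(\fM_m,\fN_m)$.

\begin{lem}\label{stacks}
\begin{enumerate}
\item[]
\item[$(i)$] $H^*(\fN_m)$ is pure, and its Hodge polynomial at $t=0$ is $(1-s)^g$.
\item[$(ii)$] $J_1=0$. Also $J_2$ is pure, with Hodge series $(st)^{g+1}$ times a series with constant term $1$.
\item[$(iii)$] $J_m^k=0$ for $3\leq m\leq n$ and $k<D$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ By \cite{AB}, with Hodge types as in \cite{EK}, the cohomology of the stack of all bundles is pure and surjects onto $H^*(\fN_m)$. It is freely generated by tautological classes. The only generators of type $(p,0)$ are $g$ classes of type $(1,0)$. The kernel of the surjection is filtered by Gysin images from strata of positive codimension, so it has no classes of type $(p,0)$.

$(ii)$ Let $\mathfrak B\subset\fM_m$ be the locus where the underlying bundle is unstable. Scaling the Higgs field retracts its complement onto $\fN_m$. Hence $J_m=H^*_{\mathfrak B}(\fM_m)$. For $m=1$ this locus is empty. For $m=2$ it lies in the stable locus, which is a $\C^*$-gerbe over its moduli space. Thus $J_2=H^*(\M_2,\N_2)\otimes H^*(B\C^*)$, and Section \ref{ranktwo} applies.

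$(iii)$ The stack $\fM_m$ is a local complete intersection of pure dimension $2m^2(g-1)+1$ \cite[\S 11]{Si2}. We estimate two codimensions.

First, a strictly semistable Higgs bundle is an extension of semistable Higgs bundles of ranks $a$ and $b$, with $a+b=m$. By Riemann-Roch and Serre duality, the stack of extensions of two given objects has dimension $2ab(g-1)+h$. Here $h$ is the dimension of a space of morphisms between them. Such morphisms have constant rank, so $h\leq ab$. The strictly semistable locus $\mathfrak S$ therefore has codimension at least
$$\min_{a+b=m}\big(ab(2g-3)-1\big)\geq 4g-7.$$

Second, let $E$ have Harder-Narasimhan quotients of ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$, with at least two quotients. Bundles of this type have codimension
$$\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1)$$
in the stack of all bundles, which has dimension $m^2(g-1)$. The Higgs fields on $E$ form a space of dimension $m^2(g-1)+h^0(\End E)$. A semistable bundle of rank $r$ and slope $\mu\geq 0$ has at most $r(\mu+1)$ independent sections, and one of negative slope has none. Hence
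$$h^0(\End E)\leq\sum_i r_i^2+\sum_{i<j}r_ir_j(\mu_i-\mu_j+1).$$
The corresponding part of $\mathfrak B$ thus has codimension at least
$$g\sum_{i<j}r_ir_j-m^2+1\geq (m-1)(g-m-1)\geq 2g-8.$$
The last inequality holds because $3\leq m\leq g-3$.

On a local complete intersection, the constant sheaf shifted by the dimension is perverse \cite[Theorem 5.1.20]{Di}. So cohomology with support in a closed subvariety vanishes in degrees below its complex codimension. On a smooth variety it vanishes below twice that codimension. Both facts pass to equivariant cohomology by the Borel spectral sequence. The stable locus $\fM_m\setminus\mathfrak S$ is smooth. Hence the outer terms of the exact sequence
$$H^k_{\mathfrak B\cap\mathfrak S}(\fM_m)\to H^k_{\mathfrak B}(\fM_m)\to H^k_{\mathfrak B\setminus\mathfrak S}(\fM_m\setminus\mathfrak S)$$
vanish for $k<4g-16$.
\end{proof}

\subsection{From stacks to moduli spaces}
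Counting polystable objects by their stable summands is a familiar way to compute cohomology with compact supports; see for instance \cite{MR}. We need a version for ordinary cohomology.

Let $(\fY_m,Y_m)$ stand for either $(\fM_m,\M_m)$ or $(\fN_m,\N_m)$. Let $Y_m^{\geq k}$ be the locus of points with at least $k$ stable summands, counted with multiplicity. Let $\fY_m^{\geq k}$ be its preimage. Put
$$U_m=H^*(Y_m,Y_m^{\geq 2}),\qquad U=\bigoplus_{m\geq 1}U_m,\qquad U[u]=U\otimes H^*(B\C^*).$$
We call $m$ the rank grading. Symmetric powers are graded symmetric with respect to cohomological degree.

\begin{lem}\label{symmetric}
There are isomorphisms of graded mixed Hodge structures
$$H^*(Y_m^{\geq k},Y_m^{\geq k+1})\cong\Sym^k(U)_m,\qquad H^*(\fY_m^{\geq k},\fY_m^{\geq k+1})\cong\Sym^k(U[u])_m.$$
\end{lem}

\begin{proof}
Consider the direct sum map
$$\coprod_{m_1+\cdots+m_k=m}Y_{m_1}\times\cdots\times Y_{m_k}\longrightarrow Y_m,$$
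where all $m_i\geq1$. It has finite fibers. It is proper because the Hitchin maps are proper, so its image $Y_m^{\geq k}$ is closed. The preimage of $Y_m^{\geq k+1}$ is the locus where some factor is not stable. Over the rest of $Y_m^{\geq k}$, the map is the quotient by the symmetric group $S_k$. Pullback and the K\"unneth formula give the first isomorphism.

For the stacks, Section \ref{KN} identifies the relative cohomology with the cohomology of $Y_m^{\geq k}$ with coefficients in $R\pi_*\Q$, extended by zero from $Y_m^{\geq k}\setminus Y_m^{\geq k+1}$. The same holds on the source of the direct sum map. So we may compare stalks.

For $k=1$, let $u$ be the first Chern class of the fiber of the universal bundle at a point of $C$. Its powers form a basis of the stalk $H^*(B\C^*)$ at each stable point. Hence cup product gives $U_m[u]\cong H^*(\fY_m,\fY_m^{\geq 2})$.

For general $k$, take a point $\bigoplus E_i^{\oplus k_i}$ with distinct stable $E_i$ and $\sum k_i=k$. Its preimages are the orderings of its summands. On stalks, pullback to the $S_k$-invariants is the map
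$$H^*\Big(B\prod_i\GLm{k_i}\Big)\longrightarrow H^*\big(B(\C^*)^k\big)^{\prod_i S_{k_i}},$$
which is an isomorphism. The K\"unneth formula and the case $k=1$ now give the second isomorphism. All the maps used are morphisms of mixed Hodge structures.
\end{proof}

We control the stacks only below degree $D$, so we truncate. Say that a graded mixed Hodge structure $V$ has \emph{defect at most} $\delta$ if, for $k<D$, all weights of $V^k$ are at least $k-\delta$. Bounds on the defect add under tensor products. Given a long exact sequence $V'\to V\to V''\to V'[1]$, we have
$$\mathrm{def}\,V\leq\max(\mathrm{def}\,V',\mathrm{def}\,V''),\qquad \mathrm{def}\,V'\leq\max(\mathrm{def}\,V,\mathrm{def}\,V''+1).$$

If $V$ has defect at most $n-1$, let $e(V)$ be the Hodge polynomial of $V^{<D}$, modulo monomials $s^pt^q$ with $p+q>w$. Only classes of degree at most $w+n-1\leq D-2$ contribute to $e(V)$. It follows that $e$ is additive on long exact sequences of such objects. It also has its usual behavior under tensor products and symmetric powers, provided the total defect is at most $n-1$.

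We work in $\Q[s,t,x]$ modulo those monomials and $x^{n+1}$. For $f$ divisible by $x$, set
$$\Exp(f)=\exp\sum_{d\geq1}\frac{f(s^d,t^d,x^d)}{d}.$$
Let $\Log$ be the inverse operation. Put
$$a=1+\sum_{m=1}^n e(H^*(\fY_m))\,x^m,\qquad b=1+\sum_{m=1}^n e(H^*(Y_m))\,x^m.$$

\begin{prop}\label{plethysm}
For $m\leq n$, the defect of $H^*(Y_m)$ is at most $m-1$. Moreover,
$$b=\Exp\big((1-st)\Log\,a\big).$$
\end{prop}

\begin{proof}
By Lemma \ref{stacks}, $H^*(\fY_m)$ has defect at most $0$. We show by induction that $U_m$ has defect at most $m-1$. For $m=1$ we have $U_1[u]=H^*(\fY_1)$.

For $m\geq 2$, Lemma \ref{symmetric} builds $H^*(\fY_m^{\geq2})$ by long exact sequences from the $\Sym^k(U[u])_m$ with $k\geq2$. By induction these have defect at most $m-k\leq m-2$. The sequence of the pair $(\fY_m,\fY_m^{\geq 2})$ then shows that $U_m[u]$ has defect at most $m-1$. The same follows for its direct summand $U_m$.

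Lemma \ref{symmetric} now gives the bound for $H^*(Y_m)$. With $\upsilon=\sum e(U_m)x^m$, it also gives
$$b=\Exp(\upsilon),\qquad a=\Exp\big(\upsilon/(1-st)\big).$$
Eliminating $\upsilon$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Write $a_\M,b_\M$ and $a_\N,b_\N$ for the two pairs of series, and let $j=e(J_2)$. Lemma \ref{stacks} gives
$$a_\M=a_\N+jx^2.$$
Every monomial of $j$ has degree at least $2g+2$, and $4g+4>w$. Hence $\Exp(jf)=1+jf$ for every $f$ divisible by $x$. Therefore
$$\Log\,a_\M=\Log\,a_\N+jx^2/a_\N.$$
Proposition \ref{plethysm} now yields
\begin{equation}\label{difference}
b_\M-b_\N=(1-st)\,jx^2\,\frac{b_\N}{a_\N}=(1-st)\,jx^2\,\Exp\big(-st\,\Log\,a_\N\big).
\end{equation}

Let $\sum_m\ell_m(s)x^m$ be the value of $\Log\,a_\N$ at $t=0$. Modulo $t^2$, the last factor of \eqref{difference} is $1-st\sum_m\ell_m(s)x^m$. Put $P(s)=1-(1-s)^g$. By Lemma \ref{stacks}$(i)$,
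$$a_\N|_{t=0}=1+(1-s)^g\frac{x}{1-x}=\frac{1-P(s)x}{1-x}.$$
Hence $\ell_1=(1-s)^g$. For $m\geq 2$, M\"obius inversion gives
$$\ell_m=-\frac1m\sum_{d|m}\mu(d)P(s^d)^{m/d}=-\Big(\frac1m\sum_{d|m}\mu(d)g^{m/d}\Big)s^m+O(s^{m+1}).$$
The number in parentheses counts the aperiodic necklaces of length $m$ on $g$ letters, so it is positive. In all cases, $\ell_m$ has a nonzero term of degree at most $m$.

Since $n\geq3$, the coefficient of $x^nt^{g+2}$ in \eqref{difference} is
$$-s^{g+2}\big(1+O(s)\big)\,\ell_{n-2}(s).$$
Its lowest term has degree at most $g+n$ in $s$. The total degree of that term in $s$ and $t$ is at most $2g+n+2=w$, so it survives the truncation. Thus
$$e(H^*(\M_n))\neq e(H^*(\N_n)).$$

By Proposition \ref{plethysm}, only degrees up to $w+n-1=2g+2n+1$ contribute to either side. The restriction $H^k(\M_n)\to H^k(\N_n)$ is a morphism of mixed Hodge structures. It must therefore fail to be an isomorphism for some $k\leq 2g+2n+1$. Consequently $H^k(\M_n,\N_n)\neq0$ for some $k\leq 2g+2n+2$. Theorem \ref{main} forces $k\geq 2g+2$. \qed

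\subsection{A brief word about singularities}
For $n\geq 3$ and $g\geq n+10$, Lemma \ref{stacks}$(iii)$ says that the pair of stacks $(\fM_n,\fN_n)$ has no cohomology below degree $4g-16$. The class just found lies below that degree, so it appears only on passing to the moduli spaces.

Formula \eqref{difference} shows where it comes from. The factor $j$ records the Higgs bundles of rank $2$ with unstable underlying bundle, which have codimension $g+1$. These occur as direct summands at singular points in every higher rank. The last factor of \eqref{difference} records the complementary summand of rank $n-2$. It is nontrivial because the quotient forgets the automorphism groups.

\section{Some remarks on groups other than $\Gamma_g$}

Theorem \ref{criterion} is not confined to curves. We give one more application.

\begin{thm}
Let $\Delta\subset\mathrm{PSL}(2,\mathbb{R})$ be a cocompact Fuchsian group whose quotient surface has genus $g\geq 1$. Then $(\X_\Delta(G),\X_\Delta(K))$ is $(2g-1)$-connected for every $G$.
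\end{thm}

\begin{proof}
Choose a torsion-free normal subgroup of finite index in $\Delta$. It uniformizes a curve $C$, on which the finite quotient group $\Phi$ acts effectively. The curve $C/\Phi$ has genus $g$. By Serre \cite{Se}, $\Phi$ acts freely on some simply connected smooth projective variety $Z$. Then $Y=(C\times Z)/\Phi$ is smooth and projective, and $\pi_1(Y)=\Delta$.

Every local system on $C\times Z$ is pulled back from $C$. The correspondence in (S1), and the identification of $\HH^*$ with the cohomology of the adjoint local system, commute with pullback \cite{Si1}. So a polystable Higgs bundle on $Y$ is given by a $\Phi$-equivariant polystable Higgs bundle on $C$. Its group $H$ is the group of equivariant automorphisms, and its space $\HH^1$ is the $\Phi$-invariant part of the corresponding space on $C$. Brackets of classes in $\HH^1$ come from the $\Phi$-invariant part of $\HH^2$ on $C$, which is dual to $\mathrm{Lie}(H)$. Hence Lemma \ref{allradical} still holds.

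The first part of the proof of Proposition \ref{index} can be carried out $\Phi$-equivariantly. At each fixed point $x$ with $\phi\neq0$, it produces a nonzero $\Phi$-equivariant bundle $\fw_m$ of negative degree with
$$H^1(C,\fw_m)^\Phi\subset\Rad(x)^-.$$
The invariant local sections of $\fw_m$ form a vector bundle $F$ on $C/\Phi$. It has the same rank as $\fw_m$, and its pullback to $C$ is a subsheaf of $\fw_m$. So $\deg F<0$, and
$$\dim H^1(C,\fw_m)^\Phi=h^1(C/\Phi,F)\geq (g-1)\,\mathrm{rk}\,F+1\geq g.$$
Theorem \ref{criterion} applies with $c=g$.
\end{proof}

\begin{thebibliography}{DWW}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem[BF]{BF} I. Biswas and C. Florentino, \emph{The topology of moduli spaces of group representations: the case of compact surface}, Bull. Sci. Math. 135 (2011).

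\bibitem[BLR]{BLR} I. Biswas, S. Lawton and D. Ramras, \emph{Fundamental groups of character varieties: surfaces and tori}, Math. Z. 281 (2015).

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'ia-Prada and P. Gothen, \emph{Homotopy groups of moduli spaces of representations}, Topology 47 (2008).

\bibitem[DWW]{DWW} G. Daskalopoulos, R. Wentworth and G. Wilkin, \emph{Cohomology of $\SLm{2}$ character varieties of surface groups and the action of the Torelli group}, Asian J. Math. 14 (2010).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[EK]{EK} R. Earl and F. Kirwan, \emph{The Hodge numbers of the moduli spaces of vector bundles over a Riemann surface}, Q. J. Math. 51 (2000).

\bibitem[FGN]{FGN} C. Florentino, P. Gothen and A. Nozad, \emph{Homotopy type of moduli spaces of $G$-Higgs bundles and reducibility of the nilpotent cone}, arXiv:1805.10081.

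\bibitem[FL]{FL} C. Florentino and S. Lawton, \emph{The topology of moduli spaces of free group representations}, Math. Ann. 345 (2009); arXiv:0807.3317.

\bibitem[FL2]{FL2} C. Florentino and S. Lawton, \emph{Flawed groups and the topology of character varieties}, arXiv:2012.08481.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem[MR]{MR} S. Mozgovoy and M. Reineke, \emph{Arithmetic of character varieties of free groups}, Internat. J. Math. 26 (2015).

\bibitem[Ne]{Ne} A. Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985).

\bibitem[Sch]{Sch} G. Schwarz, \emph{The topology of algebraic quotients}, in Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989.

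\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico, 1958.

\bibitem[Si1]{Si1} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Si2]{Si2} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

\end{thebibliography}

\end{document}
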